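\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calP}{\mathcal{P}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Aut}{Aut}

\title{Nonformal Star Products and Quasi-Cyclic Integration\\ for All Lie Type Noncommutative Spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every finite-dimensional real Lie algebra we construct associative products on the full Schwartz space that depend smoothly on a real parameter and have the formal star product of Chryssomalakos and Okon as Taylor series. The Lebesgue integral is positive and exactly quasi-cyclic for these products. It follows that the dual of every Lie algebra has a flabby strict deformation quantization in the sense of Rieffel, who obtained this for nilpotent algebras. Compatibility with translations holds at low momenta. We prove that it can be achieved at all momenta if and only if the Levi factor is a sum of copies of $\mathfrak{sl}(2,\R)$. The cases of $\kappa$-Minkowski spacetime and $\mathfrak{su}(2)$ are worked out.
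\end{abstract}

\tableofcontents

\section{Introduction}

To write down an action on a noncommutative spacetime one has to multiply localized fields and integrate the result. On the Moyal plane this is unproblematic: Schwartz functions form an algebra, and the Lebesgue integral is a trace on it. For spacetimes whose coordinates span a Lie algebra $\g$, Chryssomalakos and Okon~\cite{CO} attached a star product to each coordinate system on the group. They showed that it is compatible with translations and that the invariant integral is quasi-cyclic. Their product is a formal power series, and they list the analytical side of the construction among the open problems. This paper gives a nonformal version of their result, with the following features.
\begin{enumerate}
\item It applies to every real Lie algebra, every choice of coordinates and every real value of the deformation parameter $\lambda$. The product of any two Schwartz functions is a Schwartz function, and the product of~\cite{CO} is its Taylor series in $\lambda$.
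\item The commutation relations and the quasi-cyclicity of the Lebesgue integral hold exactly. The integral is also positive, and it defines $C^*$-norms that vary continuously with $\lambda$.
\item In suitable coordinates, which always exist, the product is Hermitian and invariant under any prescribed compact group of automorphisms. If $\g$ is unimodular it also satisfies $\int f\star g=\int fg$.
\item Compatibility with translations is exact for polynomials and at low momenta. We determine precisely the Lie algebras for which it can hold at all momenta. They include all solvable ones.
\end{enumerate}

The closest earlier work is that of Rieffel~\cite{R90}, who transported group convolution to $\g^*$ by the exponential map and the Fourier transform. For nilpotent $\g$ this gives a strict deformation quantization on the Schwartz space. It is \emph{flabby}, meaning that the algebra contains all compactly supported smooth functions. For other exponential groups the Schwartz space is not preserved and one restricts to band-limited functions; see the discussion before Questions 9 and 10 of~\cite{RQ}, which ask when strict, and flabby strict, deformation quantizations exist. Landsman and Ramazan~\cite{LR} treat all Lie groups by means of a cutoff. This gives $C^*$-seminorms in general, and norms when the group is diffeomorphic to its Lie algebra. A similar division occurs for the Kontsevich product~\cite{BA}. The general existence theorems of~\cite{Li05,CT} concern strict quantizations, which define no product of functions. Gutt's product~\cite{Gutt} converges for every $\g$, but on an algebra of entire functions of slow growth~\cite{ESW}.

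In the physics literature, integral formulas and twisted traces are known for $\kappa$-Minkowski spacetime~\cite{DS,PW} and for a family of related solvable algebras~\cite{MPW}. Noncommutative Fourier transforms~\cite{FM,GOR,BOP} handle compact groups by restricting or identifying functions on $\g^*$, and closed products are studied in~\cite{FS,KV}. We know of no earlier construction with properties 1 and 2 for arbitrary $\g$, or even for $\mathfrak{su}(2)$.

We keep Rieffel's idea of transporting convolution, and the twist in the integral is the modular function, as in~\cite{PW,MPW}. The new ingredient is an isomorphism between the Schwartz spaces of $\g$ and of its group that reduces to a change of coordinates near the identity. It exists whatever the topology of the group. Its construction uses the folding operators of Coifman and Meyer~\cite{CM} (see~\cite{BDK} for manifolds) and the classical description of smooth functions by eigenfunction expansions. Unitary isomorphisms between spaces of this kind, without locality or symmetry requirements, are studied in~\cite{Vogt}.

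Section 2 contains the construction and the main statements, and Section 3 the examples. The two longest proofs are in the appendix.

\section{The Nonformal Star Product and Its Properties}

\subsection{Definition of the product}

Let $\g$ be a real Lie algebra with basis $E_1,\dots,E_N$ and relations $[E_A,E_B]=f_{AB}{}^{C}E_C$. Put $c_A=f_{AB}{}^B=\tr\ad E_A$. Spacetime is $\g^*=\R^N$, with coordinates $z_A$ and Poisson bracket $\{f,g\}=f_{AB}{}^Cz_C\,\partial^Af\,\partial^Bg$. We write $\calS$ for its Schwartz space, $\calP$ for the polynomials, and
\begin{equation}
f=\int_\g \tilde f(\zeta)\,e_\zeta\,d\zeta\,,\qquad e_\zeta(z)=e^{-i\zeta\cdot z}\,.
\end{equation}

Let $G$ be the simply connected group of $\g$, and $dx$ the left Haar measure that agrees with $d\zeta$ at the identity $e$. With $\delta(x)=\det\Ad x$ one has $d(x^{-1})=\delta(x)\,dx$, so $d\mu=\delta^{1/2}dx$ is invariant under inversion. We identify a function $a$ on $G$ with the measure $a\mu$, and a function $F$ on $\g$ with $F\,d\zeta$. Convolution and involution of measures then read
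\begin{equation}\label{conv}
(a*b)(x)=\int_G a(y)\,b(y^{-1}x)\,dy\,,\qquad a^*(x)=\overline{a(x^{-1})}\,.
\end{equation}

A \emph{chart} is a germ of a diffeomorphism $\varphi\colon(\g,0)\to(G,e)$ with $d\varphi_0=\mathrm{id}$. Put $m(\zeta,\eta)=\varphi^{-1}(\varphi(\zeta)\varphi(\eta))$. Expanding
\begin{equation}\label{waves}
e_\zeta\star e_\eta=e_{m_\lambda(\zeta,\eta)}\,,\qquad m_\lambda(\zeta,\eta)=\lambda^{-1}m(\lambda\zeta,\lambda\eta)\,,
\end{equation}
in powers of $\lambda$ defines a formal product $\sum_n\lambda^nC_n$. The $C_n$ are bidifferential operators with polynomial coefficients, and
\begin{equation}\label{C1}
C_0(f,g)=fg\,,\qquad C_1(f,g)-C_1(g,f)=i\{f,g\}\,.
\end{equation}
This is the product of~\cite{CO}, with $i\lambda$ in place of $\lambda$. Indeed, their map $\Omega$ evaluates a left invariant differential operator at $e$ in the chosen coordinates. It thus transports the convolution of distributions supported at $e$ by means of $\varphi$, and so do the derivatives of~(\ref{waves}) at $\zeta=\eta=0$.

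Call a chart \emph{balanced} if $\varphi(-\xi)=\varphi(\xi)^{-1}$ and $\varphi$ carries Lebesgue measure to $\mu$.

\begin{prop}\label{balanced}
Every Lie algebra has a balanced chart that commutes with $\Aut(\g)$.
\end{prop}
\begin{proof}
In exponential coordinates $d\mu=j(X)\,dX$, where $j(X)=\det\frac{\sinh(\ad X/2)}{\ad X/2}$ is even and invariant under automorphisms. Put
\begin{equation}\label{canon}
\xi(X)=\rho(X)X\,,\qquad \rho(X)^N=N\int_0^1t^{N-1}j(tX)\,dt\,.
\end{equation}
This map is odd and equivariant, and $\rho(0)=1$. Its Jacobian is $\rho^N+\frac1NX\cdot\partial\rho^N$, which equals $j$ by an integration by parts. Take $\varphi=\exp\circ\,\xi^{-1}$.
\end{proof}

By a \emph{smooth group algebra} we mean a Fr\'echet space $\calA\supset C_c^\infty(G)$, continuously included in $C^\infty(G)$, $L^1(\mu)$ and $L^2(\mu)$, with two further properties. The operations~(\ref{conv}) and multiplication by $\delta^w$, $w\in\C$, are continuous on $\calA$. Convolution on either side with a compactly supported distribution preserves $\calA$.

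An \emph{extension} of a chart $\varphi$ is an isomorphism of Fr\'echet spaces $U\colon\calS(\g)\to\calA$ onto a smooth group algebra such that, for some open ball $B$ about $0$,
\begin{align}
UF&=\varphi_*F\quad\text{on }G\,,&&\text{for }F\in C_c^\infty(B)\,,\label{L1}\\
UF&=\varphi_*F\quad\text{on }\varphi(B)\,,&&\text{for all }F\in\calS(\g)\,.\label{L2}
\end{align}
Here $\varphi_*$ is the push-forward of measures. Away from $B$, the map $U$ need not come from a map of points.

\begin{prop}\label{ext}
Every chart has an extension. If the chart is balanced and commutes with a compact subgroup $K\subset\Aut(\g)$, the extension can be chosen unitary from $L^2(\g)$ to $L^2(\mu)$, commuting with $K$ and with complex conjugation, and intertwining $\xi\mapsto-\xi$ with inversion.
\end{prop}

The proof is in Appendix~\ref{appext}. Fix an extension. For $\lambda\neq0$ put $D_\lambda F(\xi)=|\lambda|^{-N}F(\xi/\lambda)$ and $Q_\lambda f=UD_\lambda\tilde f$, and define
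\begin{equation}\label{def}
f\star_\lambda g=Q_\lambda^{-1}(Q_\lambda f*Q_\lambda g)\,,\qquad
f^{\dagger}=Q_\lambda^{-1}\big((Q_\lambda f)^*\big)\,,\qquad
\sigma^w(f)=Q_\lambda^{-1}(\delta^wQ_\lambda f)\,.
\end{equation}
We write $\sigma=\sigma^1$, and suppress the dependence of $\dagger$ and $\sigma$ on $\lambda$. For $\lambda=0$ we use the pointwise product, complex conjugation and $\sigma^w=\mathrm{id}$. By construction, $(\calS,\star_\lambda,\dagger)$ is an associative $*$-algebra with continuous operations, and the $\sigma^w$ are algebra automorphisms.

\begin{theorem}\label{main}
For every real Lie algebra and every chart, the products~(\ref{def}) have the following properties.
\begin{enumerate}
\item[(i)] They extend to $\calS\oplus\calP$, with $\calS$ an ideal. On $\calP$ they equal $\sum\lambda^nC_n$. In particular, $[z_A,z_B]_\star=i\lambda f_{AB}{}^Cz_C$.
\item[(ii)] For $f,g\in\calS$, the map $\lambda\mapsto f\star_\lambda g$ is smooth from $\R$ to $\calS$. Its Taylor series at $0$ is $\sum\lambda^nC_n(f,g)$.
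\item[(iii)] $\int f^\dagger\star_\lambda f>0$ for $f\neq0$, and $\int f\star_\lambda g=\int\sigma(g)\star_\lambda f$, where $\sigma(z_A)=z_A+i\lambda c_A$.
\item[(iv)] They define a flabby strict deformation quantization of $\g^*$ over $\R$.
\end{enumerate}
If $\varphi$ is balanced and commutes with a compact $K\subset\Aut(\g)$, the products can moreover be chosen $K$-invariant, with $f^\dagger=\bar f$ and $\int f\star_\lambda g=\int\sigma^{-1/2}(f)\,g$.
\end{theorem}

Propositions~\ref{low}--\ref{strict} below prove the theorem.

\subsection{Properties}

\subsubsection{Polynomials and low momenta}

Let $\lambda\ne0$. If $\tilde g$ is a distribution with compact support in $\lambda^{-1}B$, put $Q_\lambda g=\varphi_*D_\lambda\tilde g$. By~(\ref{L1}) this is consistent with the definition on $\calS$. The extended linear map is still injective: if $Q_\lambda g=Q_\lambda f$ with $f\in\calS$, then $\tilde g$ is smooth, so $g\in\calS$ and $g=f$. We use~(\ref{def}) whenever the argument of $Q_\lambda^{-1}$ is in the range of this map.

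\begin{prop}\label{low}
Part (i) of Theorem~\ref{main} holds. Plane waves $e_\zeta$ with $\lambda\zeta\in B$ multiply $\calS$ into itself. Equation~(\ref{waves}) holds exactly whenever $\lambda\zeta,\lambda\eta\in B$ and $\varphi(\lambda\zeta)\varphi(\lambda\eta)\in\varphi(B)$.
\end{prop}
\begin{proof}
The map $Q_\lambda$ sends $e_\zeta$ to the unit mass at $\varphi(\lambda\zeta)$, and $\calP$ onto the algebra of distributions supported at $e$. Convolution with any of these preserves $\calA$. Unit masses convolve according to the group law, which gives~(\ref{waves}). Differentiating it at $\zeta=\eta=0$ gives the product of polynomials.
\end{proof}

Translations are described by the coproduct $\Delta f(z,z')=f(z+z')$. Since $\Delta e_\zeta=e_\zeta\otimes e_\zeta$, the identity $\Delta(f\star g)=\Delta f\star\Delta g$ of~\cite{CO} holds for the plane waves in the proposition, and by differentiation for polynomials.

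\subsubsection{Smoothness in the deformation parameter}

Fix a real $\chi\in C_c^\infty(B)$ with $0\le\chi\le1$ and $\chi=1$ near $0$. Take its support so small that $\varphi(\supp\chi)^2$ and $\varphi(\supp\chi)^{-1}$ lie in $\varphi(B)$. On the support of $1-\chi$ one has $|\xi/\lambda|\geq c/|\lambda|$. Hence for each $k$ and each Schwartz seminorm $p$ there is a seminorm $p'$ with
\begin{equation}\label{tail}
p\big((1-\chi)D_\lambda F\big)\leq|\lambda|^k\,p'(F)\,,\qquad 0<|\lambda|\leq1\,.
\end{equation}

\begin{prop}\label{smooth}
Part (ii) of Theorem~\ref{main} holds. The map $\lambda\mapsto f^\dagger$ is also smooth from $\R$ to $\calS$.
\end{prop}
\begin{proof}
Dilations act smoothly on the Schwartz space, so only $\lambda=0$ needs attention. Consider families in a Fr\'echet space that are smooth for $\lambda\neq0$. Call a family \emph{moderate} if each seminorm of each $\lambda$-derivative is $O(|\lambda|^{-k})$ for some $k$, and \emph{negligible} if it is $O(|\lambda|^k)$ for all $k$. A negligible family extends smoothly to $\lambda=0$, with zero Taylor series. Both classes are preserved by $D_\lambda^{\pm1}$ and by fixed continuous linear maps. A continuous bilinear map sends a moderate and a negligible family to a negligible one.

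The family $(1-\chi)D_\lambda F$ is negligible, by~(\ref{tail}) and $\partial_\lambda D_\lambda=-\lambda^{-1}D_\lambda(N+\xi\cdot\partial)$. Up to a negligible error we may therefore replace $D_\lambda\tilde f$ and $D_\lambda\tilde g$ in~(\ref{def}) by $\chi D_\lambda\tilde f$ and $\chi D_\lambda\tilde g$. Equation~(\ref{L1}) then applies to both factors and to their convolution, and what remains is
\begin{equation}\label{mainterm}
h_\lambda=\iint\chi(\lambda\zeta)\chi(\lambda\eta)\,\tilde f(\zeta)\,\tilde g(\eta)\,e_{m_\lambda(\zeta,\eta)}\,d\zeta\,d\eta\,.
\end{equation}

Let $n(\zeta,\xi)=\varphi^{-1}(\varphi(\zeta)^{-1}\varphi(\xi))$ and $J(\zeta,\xi)=\chi(\zeta)\chi(n(\zeta,\xi))|\det\partial_\xi n|$. The function $J$ is smooth with compact support. Cut $n$ off away from that support, so that it becomes a compactly supported smooth map on $\g\times\g$. Changing variables in~(\ref{mainterm}) gives
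\begin{equation}\label{mainFT}
\tilde h_\lambda(\xi)=\int\tilde f(\zeta)\,\tilde g\big(n_\lambda(\zeta,\xi)\big)\,J(\lambda\zeta,\lambda\xi)\,d\zeta\,,
\end{equation}
where
\[
n_\lambda(\zeta,\xi)=\lambda^{-1}n(\lambda\zeta,\lambda\xi)=\int_0^1dn_{(t\lambda\zeta,t\lambda\xi)}(\zeta,\xi)\,dt\,.
\]
The last expression is smooth in $(\lambda,\zeta,\xi)$, including at $\lambda=0$, and its derivatives are polynomially bounded, uniformly for $|\lambda|\leq1$. On the support of the integrand in~(\ref{mainFT}) we have $\xi=m_\lambda(\zeta,n_\lambda)$, hence $|\xi|\leq C(|\zeta|+|n_\lambda|)$. Every derivative of the integrand is therefore $O((1+|\zeta|+|\xi|)^{-k})$ for all $k$, uniformly in $\lambda$. Thus $h_\lambda$ is smooth in $\calS$ through $\lambda=0$. Its Taylor coefficients can be computed at fixed $z$ by differentiating under the integral in~(\ref{mainterm}). Since $\chi=1$ near $0$, they are the $C_n(f,g)$.

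For the involution put $\iota(\xi)=\varphi^{-1}(\varphi(\xi)^{-1})$. Up to a negligible family, the Fourier transform of $f^\dagger$ is
\[
\overline{\tilde f\big(\lambda^{-1}\iota(\lambda\xi)\big)}\;\chi(\iota(\lambda\xi))\,|\det d\iota_{\lambda\xi}|\,.
\]
The same estimates apply, and the value at $\lambda=0$ is the Fourier transform of $\bar f$.
\end{proof}

\subsubsection{Positivity and quasi-cyclicity of the integral}

\begin{prop}\label{integral}
Part (iii) and the final assertion of Theorem~\ref{main} hold. For $\lambda\neq0$, the integral is cyclic if and only if all $c_A$ vanish.
\end{prop}
\begin{proof}
Let $\lambda\neq0$. Since $\int f=(2\pi)^N\tilde f(0)$, equation~(\ref{L2}) gives
\begin{equation}\label{inte}
\int f=(2\pi|\lambda|)^N\,(Q_\lambda f)(e)\qquad\text{for all }f\in\calS\,.
\end{equation}
For $a,b\in\calA$ we have
\begin{equation}\label{cyc}
(a*b)(e)=\int a(y)b(y^{-1})\,dy=\int\delta(y)b(y)\,a(y^{-1})\,dy=\big((\delta b)*a\big)(e)\,.
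\end{equation}
This is quasi-cyclicity. It also gives $(b^**b)(e)=\int|b|^2\delta\,dy$, which is positivity. For small $\zeta$ we have $\sigma(e_\zeta)=\delta(\varphi(\lambda\zeta))e_\zeta$, and applying $i\partial/\partial\zeta^A$ at $0$ gives $\sigma(z_A)=z_A+i\lambda c_A$. By positivity, the integral is cyclic exactly when $\sigma=\mathrm{id}$, that is, when $\delta=1$.

Now let $U$ be as in the second part of Proposition~\ref{ext}. Then $Q_\lambda\bar f=(Q_\lambda f)^*$, and $Q_\lambda$ commutes with $K$, which acts by automorphisms of convolution. Moreover, $U$ carries the bilinear form $\int F(\xi)F'(-\xi)\,d\xi$ to $\int a(y)b(y^{-1})\,d\mu(y)$. Since
\[
(a*b)(e)=\int(\delta^{-1/2}a)(y)\,b(y^{-1})\,d\mu(y)\,,
\]
equation~(\ref{inte}) and Plancherel's theorem give $\int f\star_\lambda g=\int\sigma^{-1/2}(f)\,g$.
\end{proof}

\subsubsection{Strict deformation quantization}

In Rieffel's definition~\cite{RQ}, a strict deformation quantization of $\g^*$ consists of products, involutions and $C^*$-norms $\|\cdot\|_\lambda$ on one fixed dense Poisson $*$-subalgebra of $C_0(\g^*)$, which are the usual ones at $\lambda=0$. The completions must form a continuous field of $C^*$-algebras, and
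\begin{equation}\label{dirac}
\lim_{\lambda\to0}\big\|\lambda^{-1}(f\star_\lambda g-g\star_\lambda f)-i\{f,g\}\big\|_\lambda=0\,.
\end{equation}
We use the norms determined by the integral,
\begin{equation}\label{norm}
\|f\|_\lambda^2=\sup_{0\ne g\in\calS}\frac{\int(f\star_\lambda g)^\dagger\star_\lambda(f\star_\lambda g)}{\int g^\dagger\star_\lambda g}\,.
\end{equation}
For $\lambda=0$ this is the supremum norm. For $\lambda\neq0$ it is, by~(\ref{cyc}), the norm of left convolution by the measure $Q_\lambda f$ on $L^2(G,dx)$. So it is a $C^*$-norm, it is at most $\|Q_\lambda f\|_{L^1(\mu)}$, and the completion is $C^*_r(G)$. A continuous field with these fibres is known from~\cite{R90,LR}. We check directly that $\calS$ provides sections of one.

\begin{prop}\label{strict}
Part (iv) of Theorem~\ref{main} holds, with the norms~(\ref{norm}).
\end{prop}
\begin{proof}
By Proposition~\ref{smooth} and the Banach--Steinhaus theorem, the products and involutions are equicontinuous for $\lambda$ in a compact set. The continuous maps $\lambda\mapsto f_\lambda\in\calS$ therefore form a $*$-algebra. We claim that $\|f_\lambda\|_\lambda$ is continuous for each such map.

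At $\lambda\neq0$ this follows from the continuity of $Q_\lambda f_\lambda$ in $L^1(\mu)$. Lower semicontinuity at $0$ holds because~(\ref{norm}) is a supremum of continuous functions of $\lambda$. For upper semicontinuity, let $k_\lambda$ be any continuous family. By~(\ref{L1}) and~(\ref{tail}),
\[
\|k_\lambda\|_\lambda\leq\|\chi D_\lambda\tilde k_\lambda\|_{L^1}+\|U(1-\chi)D_\lambda\tilde k_\lambda\|_{L^1(\mu)}\leq\|\tilde k_0\|_{L^1}+o(1)\,.
\]
Take for $k_\lambda$ the $n$-th star power of $f_\lambda^\dagger\star_\lambda f_\lambda$. Then $\limsup\|f_\lambda\|_\lambda^{2n}$ is at most the $L^1$-norm of the Fourier transform of $|f_0|^{2n}$. Take $2n$-th roots and let $n\to\infty$. The spectral radius formula in $L^1(\R^N)$ gives $\limsup\|f_\lambda\|_\lambda\leq\sup|f_0|$, which proves the claim.

A $*$-algebra of sections with continuous norms and dense values determines a continuous field~\cite[\S\S10.2--10.3]{Dix}. The expression inside the norm in~(\ref{dirac}) is a continuous family vanishing at $0$, by Proposition~\ref{smooth} and~(\ref{C1}). So~(\ref{dirac}) follows from the claim. Finally, $\calS\supset C_c^\infty(\g^*)$.
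\end{proof}

\subsubsection{Translations at all momenta}

It remains to decide when the restriction to low momenta in Proposition~\ref{low} can be removed, by this or any other construction. Fix $\lambda\neq0$. We call an associative product on the span of the plane waves, with unit $1$, \emph{fully translation compatible of type $\g$} if
\begin{enumerate}
\item[(a)] $\Delta$ is a homomorphism;
\item[(b)] $(e_\zeta\star e_\eta)(z)$ is smooth in $(\zeta,\eta,z)$, and is given for small $\zeta,\eta$ by~(\ref{waves}) for some chart;
\item[(c)] $e_\zeta\star g=\int\tilde g(\eta)\,e_\zeta\star e_\eta\,d\eta$ is an integrable function for all $\zeta$ and all $\tilde g\in C_c^\infty(\g)$.
\end{enumerate}
Condition (c) is a weak form of the requirement that plane waves multiply $\calS$ into itself.

\begin{theorem}\label{trans}
A fully translation compatible product of type $\g$ exists if and only if the Levi factor of $\g$ is a sum, possibly empty, of copies of $\mathfrak{sl}(2,\R)$. In that case, for every chart, products satisfying (i)--(iv) of Theorem~\ref{main} can be chosen so that all plane waves multiply $\calS$ into itself and (a)--(c) hold. For a suitable balanced chart one also has $f^\dagger=\bar f$ and $\int f\star_\lambda g=\int\sigma^{-1/2}(f)\,g$.
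\end{theorem}
\begin{proof}[Proof of necessity]
Rescale to $\lambda=1$. By (a), the bounded function $u=e_\zeta\star e_\eta$ satisfies $u(z+z')=u(z)u(z')$. So $u(0)\in\{0,1\}$, and continuity in $(\zeta,\eta)$ forces $u(0)=1$. Hence $u=e_{M(\zeta,\eta)}$, where $M$ is a smooth associative law on $\R^N$ with unit $0$.

Put $\ell_\zeta=M(\zeta,\cdot)$. By (c), the push-forward of $\tilde g\,d\eta$ under $\ell_\zeta$ has a bounded density. Suppose that $\ell_\zeta$ has a critical point $\eta_0$, and take $\tilde g\geq0$ with $\tilde g(\eta_0)>0$. The image of the ball of radius $r$ about $\eta_0$ then has volume $o(r^N)$ and carries mass at least $cr^N$, a contradiction. So every $\ell_\zeta$ is a local diffeomorphism.

By (b), $\varphi^{-1}$ is a local homomorphism from $G$ to the group of invertible elements of $(\R^N,M)$. Since $G$ is simply connected, it extends to a homomorphism $\theta$. This is a local diffeomorphism, because $\theta(xy)=\ell_{\theta(x)}\theta(y)$. The orbits of the action $\zeta\cdot x=\ell_\zeta(\theta(x))$ are open, so there is only one. Thus $\R^N\cong G/\ker\theta$ with $\ker\theta$ discrete. As $\R^N$ is simply connected, $G$ is diffeomorphic to $\R^N$.

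Let $\mathfrak k\oplus\mathfrak p$ be a Cartan decomposition of the Levi factor. By the Levi and Cartan decompositions, $G$ is homotopy equivalent to the simply connected group of $\mathfrak k$, which is contractible only if $\mathfrak k$ is abelian. The only real simple Lie algebra with abelian $\mathfrak k$ is $\mathfrak{sl}(2,\R)$.
\end{proof}

Sufficiency is proved in Appendix~\ref{appglobal}. Condition (c) cannot be dropped: for $\mathfrak{gl}(3,\R)$ the law $\zeta+\eta+\lambda\zeta\eta$ satisfies (a) and (b).

\section{Examples}

\subsection{Two-dimensional $\kappa$-Minkowski spacetime}

Let $[E_0,E_1]=E_1$, and write the group elements as $\exp(tE_0/2)\exp(vE_1)\exp(tE_0/2)$. Then
\[
(t,v)(t',v')=(t+t',\,e^{-t'/2}v+e^{t/2}v')\,,\qquad d\mu=dt\,dv\,,\qquad\delta=e^t\,.
\]
In~(\ref{canon}) one finds $j=\sinh(t/2)/(t/2)$ and $\rho=\sinh(t/4)/(t/4)$. The chart of Proposition~\ref{balanced} is therefore global, with coordinates
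\[
\xi^0=4\sinh(t/4)\,,\qquad\xi^1=v/\cosh(t/4)\,.
\]
With $r_\zeta=\sqrt{1+(\lambda\zeta^0/4)^2}$ and $q_\zeta=r_\zeta+\lambda\zeta^0/4$, momenta compose by
\begin{equation}\label{kappa}
m_\lambda^0=r_\eta\zeta^0+r_\zeta\eta^0\,,\qquad
m_\lambda^1=\frac{q_\eta^{-2}\,r_\zeta\,\zeta^1+q_\zeta^{2}\,r_\eta\,\eta^1}{r_\zeta r_\eta+\lambda^2\zeta^0\eta^0/16}\,.
\end{equation}
The denominator is a hyperbolic cosine, so it is at least $1$. All derivatives of~(\ref{kappa}) are thus polynomially bounded, and Step 1 of Appendix~\ref{appglobal} applies. The product
\[
f\star_\lambda g=\iint\tilde f(\zeta)\,\tilde g(\eta)\,e_{m_\lambda(\zeta,\eta)}\,d\zeta\,d\eta
\]
preserves all of $\calS$, without the bound on the energy imposed in~\cite{DS}. It is Hermitian, fully translation compatible and invariant under $\Aut(\g)$.

In the coordinates of~\cite{CO} the twist would be an imaginary time translation, which is not defined on $\calS$. Here $\sigma$ multiplies $\tilde f$ by $q_\zeta^4$, a function of polynomial growth, and still satisfies $\sigma(z_0)=z_0+i\lambda$.

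\subsection{The algebra $\mathfrak{su}(2)$}

Let $[E_A,E_B]=\epsilon_{ABC}E_C$ and $K=SO(3)$. For $|X|=r$, equation~(\ref{canon}) gives $|\xi|^3=6(r-\sin r)$. The balanced chart maps the ball of radius $(12\pi)^{1/3}$ onto $SU(2)\setminus\{-1\}$, and $\mu(G)=16\pi^2$. In Appendix~\ref{appext} any smaller ball may serve as $B$.

We obtain a rotation invariant product on $\calS(\R^3)$ with
\[
[z_A,z_B]_\star=i\lambda\epsilon_{ABC}z_C\,,\qquad\overline{f\star_\lambda g}=\bar g\star_\lambda\bar f\,,\qquad\int f\star_\lambda g=\int fg\,.
\]
For $\lambda\ne0$ the algebra is isomorphic to $C^\infty(SU(2))$. If $f_l$ is the image of $Q_\lambda f$ in the representation of spin $l$, then~(\ref{inte}) and the Peter--Weyl theorem give
\[
\int f\,d^3z=\frac{\pi|\lambda|^3}{2}\sum_{l=0,\frac12,1,\dots}(2l+1)\tr f_l\,.
\]
Each Schwartz function thus corresponds to exactly one rapidly decreasing sequence of matrices. By Theorem~\ref{trans}, no product of this type is fully translation compatible.

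The completions have $K_1=0$ for $\lambda\neq0$, whereas $K_1(C_0(\R^3))=\mathbb Z$. That a flabby quantization can change $K$-groups was first shown, with other examples, by Li~\cite{Li03}.

\section{Concluding Remarks}

The star product and the quasi-cyclic integral of~\cite{CO} have nonformal counterparts on the Schwartz space for every Lie algebra. The one property that can fail is compatibility with translations at momenta of order $1/\lambda$, and Theorem~\ref{trans} says exactly when it must. The products are not unique: two extensions of one chart give isomorphic or different algebras according to the choice of $\calA$, with products that differ by $O(\lambda^\infty)$. We do not claim that the formal series converges. The following questions remain open.
\begin{itemize}
\item For which noncompact groups of automorphisms can the product be made invariant? Our general argument needs compactness, and does not address deformed Poincar\'e covariance.
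\item Is there a preferred extension for a compact group, with a closed form for its kernel?
\item Does Proposition~\ref{ext} extend to Lie groupoids? This would bear on the quantization of cotangent bundles asked for in~\cite[Question 20]{RQ}.
\end{itemize}

\appendix
\section{Proofs}

The letters $c$, $C$ and $p$ denote positive constants that may change from line to line.

\subsection{Proposition~\ref{ext}}\label{appext}

Assume first that $\varphi$ is balanced and commutes with $K$. Let $\Gamma=K\times\mathbb Z_2$, with the second factor acting on $\g$ by $-1$ and on $G$ by inversion. Fix a $K$-invariant inner product on $\g$ with volume element $d\xi$. In Steps 2--4 functions are real valued. Complexifying at the end gives a map that commutes with conjugation.

\paragraph{Step 1: the two Schwartz spaces.}
Let $X$ be either the additive group $\g$, with Lebesgue measure $\mu$ and weight $W=1+|\xi|$, or the group $G$, with the measure $\mu$ and weight $W=e^{|x|}$. Here $|x|$ is the left invariant Riemannian distance from $e$. Let $L_A$ and $R_A$ be the left and right invariant vector fields of an orthonormal basis.

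In both cases $\Gamma$ preserves $\mu$ and $W$. The weight is proper and satisfies $W(xy)\leq W(x)W(y)$. Moreover,
\[
|L_AW|,\ |R_AW|\leq W\ \text{ a.e.}\,,\qquad\|\Ad x\|\leq W(x)^p\,,\qquad\int W^{-p}d\mu<\infty\,.
\]
The last bound holds because volume growth is at most exponential.

Call a smooth function \emph{tempered} if each of its derivatives $L^\alpha u$ is bounded by a multiple of some power of $W$. The entries of $\Ad x^{\pm1}$ and the functions $\delta^w$ are tempered. So the $R_A$ are combinations of the $L_A$ with tempered coefficients. Let $\calS(X)$ be the Fr\'echet space defined by the seminorms $\sup W^k|L^\alpha u|$.

For $X=\g$ this is the usual Schwartz space. For $X=G$ it is a well-known convolution algebra (compare~\cite{Sch,DG}), and a smooth group algebra in our sense. Indeed, convolution is continuous because $L^\alpha(a*b)=a*L^\alpha b$ and $W$ is submultiplicative. Inversion exchanges $L_A$ and $-R_A$. Convolution with a compactly supported distribution is a finite sum of convolutions of invariant derivatives with compactly supported measures.

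The vector field $Y$ generating a one-parameter subgroup of $K$ maps $\calS(X)$ continuously to $L^2(\mu)$. On $\g$ this is clear. On $G$, its components $y(x)\in\g$ in the frame $L_A$ satisfy $y(xx')=\Ad(x')^{-1}y(x)+y(x')$. Writing $x$ as a product of at most $|x|+1$ elements of the unit ball gives $|y|\leq CW^p$.

\paragraph{Step 2: folding.}
Choose a sphere $|\xi|=r$ inside a ball on which $\varphi$ is defined, balanced and equivariant. Near it use the coordinates $s=(|\xi|^N-r^N)/N$ and $\omega=\xi/|\xi|$. On a small collar $|s|<2\varepsilon$ the measure is $ds\,d\omega$, and $\Gamma$ acts on $\omega$ alone. Through $\varphi$, the ball and the collar are also subsets of $G$, with the same measure and the same action.

Let $X^+$ be the complement in $X$ of the open ball of radius $r$. Let $\calS^+(X)$ consist of the smooth functions on $X^+$ that have finite seminorms as in Step 1 and whose even $s$-derivatives, including the zeroth, vanish at $s=0$. Let $\calS^-$ consist of the smooth functions on the closed ball whose odd $s$-derivatives vanish at $s=0$. Thus elements of $\calS^+(X)$ have smooth odd extensions across the sphere, and elements of $\calS^-$ have smooth even ones.

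Choose a smooth $\beta$ with $\beta(s)^2+\beta(-s)^2=1$ and $\beta(s)=1$ for $s\geq\varepsilon$. Following~\cite{CM}, define $T_Xu=(u_-,u_+)$ by
\begin{align*}
u_+(s)&=\beta(s)u(s)-\beta(-s)u(-s)\,,&&s\geq0\,,\\
u_-(s)&=\beta(-s)u(s)+\beta(s)u(-s)\,,&&s\leq0\,,
\end{align*}
on the collar, and by $u_\pm=u$ elsewhere. The first expression is odd in $s$ and the second is even. The map rotates each pair $(u(s),u(-s))$, so it preserves the $L^2$-norm. In terms of the odd and even extensions, its inverse is $u(s)=\beta(s)u_+(s)+\beta(-s)u_-(s)$. Hence
\[
T_X\colon\calS(X)\to\calS^-\oplus\calS^+(X)
\]
is a unitary, $\Gamma$-equivariant isomorphism of Fr\'echet spaces.

It now suffices to find an isomorphism $U^+\colon\calS^+(\g)\to\calS^+(G)$ with these same properties. Then
\[
U=T_G^{-1}(\mathrm{id}\oplus U^+)\,T_\g
\]
satisfies~(\ref{L1}) and~(\ref{L2}) on the ball $B=\{s<-\varepsilon\}$, and has all the required symmetries.

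\paragraph{Step 3: $\calS^+(X)$ is the space of smooth vectors of an operator.}
Patch the cometric $\sum_A(L_A\otimes L_A+R_A\otimes R_A)$ with the product cometric of the collar, using a cutoff that depends only on $s$. This gives a $\Gamma$-invariant cometric $\gamma$ on $X^+$ that is a product near the boundary.

Choose a $\Gamma$-invariant tempered function $V\geq cW^2$ that is constant near the boundary. One is obtained by convolving $W^2$ on the right with a bump function, averaging over $\Gamma$, and patching. Let $H$ be the self-adjoint operator of the closure of the form
\[
q(u)=\int_{X^+}\big(\gamma(du,du)+Vu^2\big)\,d\mu\,,\qquad u\in C_c^\infty(\operatorname{int}X^+)\,.
\]
It commutes with $\Gamma$ and is bounded below by a positive constant. Near the boundary it is $-\partial_s^2-\nabla_\omega^2+\text{const}$. We claim that
\begin{equation}\label{domain}
\calS^+(X)=\bigcap_k\operatorname{Dom}H^k\quad\text{as Fr\'echet spaces.}
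\end{equation}

An element of $\calS^+(X)$ vanishes on the boundary and decays rapidly. Cutting it off with functions of $W$ shows that it lies in the form domain. The differential expression of $H$ maps $\calS^+(X)$ continuously to itself, since its coefficients are tempered and it commutes with $s\mapsto-s$ near the boundary. So the left side of~(\ref{domain}) is continuously included in the right side.

Conversely, let $u$ belong to the right side. By elliptic regularity $u$ is smooth up to the boundary, and all $H^ju$ vanish there. By induction, so do all $\partial_s^{2j}u$.

For decay we use Agmon's argument~\cite{Ag}. The function $\psi=\min(W,R)^k$ is bounded and Lipschitz, with $\gamma(d\psi,d\psi)\leq Ck^2\psi^2$ uniformly in $R$. Hence
\[
c\|W\psi u\|^2\leq q(\psi u)=\langle\psi^2u,Hu\rangle+\int\gamma(d\psi,d\psi)u^2d\mu\leq\|\psi u\|\,\|\psi Hu\|+Ck^2\|\psi u\|^2\,.
\]
Let $R\to\infty$ and induct on $k$, treating all $u$ in the right side of~(\ref{domain}) at once. This gives $W^kH^ju\in L^2$ for all $j$ and $k$.

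For $x$ outside a compact set, use the coordinates $\xi\mapsto x\exp\xi$ on a fixed small ball. In them $H$ has a lower ellipticity bound independent of $x$. Each $C^l$-norm of its coefficients is bounded by a power of $W(x)$, and so are the density of $\mu$ and its reciprocal. The interior estimate
\[
\|u\|_{H^{l+2}(B')}\leq C\big(\|Hu\|_{H^l(B'')}+\|u\|_{L^2(B'')}\big)\,,\qquad B'\Subset B''\,,
\]
is proved by applying Caccioppoli's inequality to finitely many derivatives of $u$. Its constant is therefore polynomial in these bounds. Iterating it and using the Sobolev embedding, we find for each $\alpha$ numbers $p$ and $l$ such that, for every $k$,
\[
|L^\alpha u(x)|\leq C_k\,W(x)^{p-k}\sum_{j\leq l}\|W^kH^ju\|\,.
\]
So $u\in\calS^+(X)$. The two topologies in~(\ref{domain}) agree by the open mapping theorem.

\paragraph{Step 4: comparison of the two spectra.}
By~(\ref{domain}) there is an $l$ with $|u(x)|\leq CW(x)^{-p}\|H^lu\|$ on $\calS^+(X)$, where $p$ is so large that $W^{-p}\in L^2$. Hence $H^{-l}$ is Hilbert--Schmidt. The spectrum of $H$ is discrete, and its $n$-th eigenvalue is at least $cn^{1/(2l)}$.

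Decompose each eigenspace into real irreducible representations of $\Gamma$. This gives an orthogonal sum
\[
L^2(X^+)=\bigoplus_{\pi,n}\mathcal E^X_{\pi,n}\,,
\]
where $\mathcal E^X_{\pi,n}$ is irreducible of type $\pi$ and has eigenvalue $\Lambda^X_{\pi,n}$, nondecreasing in $n=1,2,\dots$. Fix a bi-invariant metric on $\Gamma$, and let $|\pi|^2$ be the Casimir eigenvalue of $\pi$. We claim that the same types $\pi$ occur for $X=\g$ and $X=G$, each infinitely often, and that for some $\tau>0$
\begin{equation}\label{weyl}
c\,(n+|\pi|)^\tau\leq\Lambda^X_{\pi,n}\leq C\,(n+|\pi|)^2\,.
\end{equation}

For the lower bound, we already have $\Lambda^X_{\pi,n}\geq cn^{1/(2l)}$. Let $Y_i$ be the vector fields of an orthonormal basis of the Lie algebra of $\Gamma$. For a unit vector $u\in\mathcal E^X_{\pi,n}$, Step 1 and~(\ref{domain}) give, for some fixed $l'$,
\[
|\pi|^2=\sum_i\|Y_iu\|^2\leq C\|H^{l'}u\|^2=C(\Lambda^X_{\pi,n})^{2l'}\,.
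\]

For the other assertions we use the principal orbit theorem~\cite[Ch.~IV]{Br}. For a compact Lie group acting on a connected manifold, the points whose isotropy group is conjugate to a certain $\Gamma_0$ form a dense open set. Each such point has an invariant neighbourhood $\Gamma/\Gamma_0\times\R^d$, with trivial action on the second factor. Since $\g$ and $G$ share the collar, $\Gamma_0$ is the same for both. Fix one such neighbourhood inside $\{0<s<2\varepsilon\}$. Here $d\geq1$, because $s$ is invariant and has no critical points.

Suppose that $\pi$ occurs in either $L^2(\g^+)$ or $L^2(G^+)$. Evaluate a corresponding space of eigenfunctions at a principal point where they do not all vanish. This gives a nonzero $\Gamma_0$-invariant functional on $\pi$, so $C^\infty(\Gamma/\Gamma_0)$ contains a copy $\mathcal Y_\pi$ of $\pi$. In the normal homogeneous metric, its elements have Dirichlet energy $|\pi|^2$ times their squared norm.

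Let $\mathcal Z_n$ be the span of the first $n$ Dirichlet eigenfunctions of the unit cube in $\R^d$, extended by zero. Their eigenvalues are at most $Cn^2$. For both choices of $X$, the space $\mathcal Y_\pi\otimes\mathcal Z_n$ lies in the form domain and is a sum of $n$ copies of $\pi$. Hence $\pi$ occurs infinitely often for both. On the compact set $\Gamma/\Gamma_0\times[0,1]^d$ all metrics and smooth measures are comparable, so
\[
q(u)\leq C(|\pi|^2+n^2)\|u\|^2\qquad\text{for }u\in\mathcal Y_\pi\otimes\mathcal Z_n\,.
\]
By a dimension count, some nonzero $u$ in this space is orthogonal to $\mathcal E^X_{\pi,1},\dots,\mathcal E^X_{\pi,n-1}$. It satisfies $q(u)\geq\Lambda^X_{\pi,n}\|u\|^2$, which proves the upper bound in~(\ref{weyl}).

Now choose an isometric intertwiner $\mathcal E^\g_{\pi,n}\to\mathcal E^G_{\pi,n}$ for each $(\pi,n)$, and let $U^+$ be their direct sum. It is unitary and equivariant. By~(\ref{weyl}), each of $\Lambda^\g_{\pi,n}$ and $\Lambda^G_{\pi,n}$ is at most a constant times a fixed power of the other. By~(\ref{domain}), $U^+$ is an isomorphism of $\calS^+(\g)$ onto $\calS^+(G)$.

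\paragraph{Step 5: arbitrary charts.}
Let $\varphi$ be any chart. Let $\varphi_0$ be a chart that has an extension $U_0$; one exists by Proposition~\ref{balanced} and the preceding steps. For a bump function $\chi$ equal to $1$ near $0$, put
\[
\psi(\xi)=\xi+\chi(\xi/\varepsilon)\big(\varphi_0^{-1}\varphi(\xi)-\xi\big)\,.
\]
Its derivative is $\mathrm{id}+O(\varepsilon)$. For small $\varepsilon$ it is thus a diffeomorphism of $\g$, equal to the identity outside a compact set, with $\varphi_0\circ\psi=\varphi$ near $0$. Then $U_0\circ\psi_*$ is an extension of $\varphi$.\qed

\subsection{Sufficiency in Theorem~\ref{trans}}\label{appglobal}

A map between vector spaces is tempered if each of its derivatives, including the zeroth, is polynomially bounded. Such maps are closed under composition. Groups with a tempered law, and hyperbolic sine coordinates for them, appear in~\cite{BG}. Our treatment of the radical follows the standard realization recalled in~\cite{DG}.

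\paragraph{Step 1: a global balanced chart with tempered law suffices.}
Let $\Phi\colon\g\to G$ be a diffeomorphism that is balanced on all of $\g$, and in which $m$ and all $\delta^w$ are tempered. In these coordinates
\[
(a*b)(\xi)=\int a(\eta)\,\delta^{-1/2}(\eta)\,b\big(m(-\eta,\xi)\big)\,d\eta\,,\qquad a^*(\xi)=\overline{a(-\xi)}\,.
\]
From $\xi=m(\eta,m(-\eta,\xi))$ we get
\[
1+|\xi|\leq C(1+|\eta|)^p\big(1+|m(-\eta,\xi)|\big)^p\,.
\]
Derivatives of the integrand produce only polynomially bounded factors. So convolution is continuous on $\calS(\g)$. The same estimate applies when $a$ is a compactly supported distribution, and the involution gives the statement for the other side.

Thus $\calA=\Phi_*\calS(\g)$ is a smooth group algebra, and $U=\Phi_*$ is an extension for which $B$ may be replaced by all of $\g$. Propositions~\ref{low}--\ref{strict} apply, and Proposition~\ref{low} gives (a)--(c). This $U$ is unitary and real, and intertwines $-1$ with inversion, so the last assertion of Theorem~\ref{trans} follows as in Proposition~\ref{integral}. For an arbitrary chart, replace $\Phi$ by the global diffeomorphism $\Phi\circ\psi$, with $\psi$ as in Step 5 above. It remains to construct $\Phi$.

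\paragraph{Step 2: the simple factors.}
Parametrize the universal cover of $SU(1,1)\cong SL(2,\R)$ by $y=(\theta,b)\in\R\times\C$, with $\mathsf s(y)$ covering
\[
\begin{pmatrix}a&b\\ \bar b&\bar a\end{pmatrix},\qquad a=\langle b\rangle e^{i\theta}\,,\qquad\langle b\rangle=\sqrt{1+|b|^2}\,.
\]
Haar measure is $dy=d\theta\,d^2b$, and the group law is
\[
b''=ab'+b\,\overline{a'}\,,\qquad\theta''=\theta+\theta'+\operatorname{Arg}\Big(1+\frac{b\,\overline{b'}}{aa'}\Big)\,.
\]
The number in brackets has positive real part and modulus $\langle b''\rangle/(\langle b\rangle\langle b'\rangle)\geq1/(\langle b\rangle\langle b'\rangle)$. So the law is tempered. Finite-dimensional representations are polynomial in the matrix entries, and hence tempered too. Put
\[
\mathsf h(y)=\mathsf s(\theta/2,0)\;\mathsf s\Big(0,\frac{b}{\sqrt{2+2\langle b\rangle}}\Big)\,.
\]
The second factor is a square root of $\mathsf s(0,b)$, and $\mathsf s(y)=\mathsf s(\theta/2,0)\,\mathsf s(0,b)\,\mathsf s(\theta/2,0)$. Therefore
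\begin{equation}\label{half}
\mathsf s(y)=\mathsf h(y)\,\mathsf h(-y)^{-1}\,.
\end{equation}
We use the same notation for a product of such groups.

\paragraph{Step 3: the radical.}
Let $\g=\mathfrak r\rtimes\mathfrak s$ be a Levi decomposition, and let $\mathfrak n=[\g,\mathfrak r]$, a nilpotent ideal. By complete reducibility, the centralizer of $\mathfrak s$ in $\mathfrak r$ maps onto the abelian algebra $\mathfrak r/\mathfrak n$. So does any Cartan subalgebra of this centralizer. Inside such a subalgebra choose a linear complement $\mathfrak a$ to $\mathfrak n$ in $\mathfrak r$. Cartan subalgebras are nilpotent, so for $t,t'\in\mathfrak a$
\[
\exp t\,\exp t'=\exp P(t,t')\,\exp(t+t')\,,
\]
where $P$ is a polynomial with values in $\mathfrak n$.

The quotient $G/\exp\mathfrak n$ is the direct product of the vector group $\mathfrak r/\mathfrak n$ and the simply connected group of $\mathfrak s$. Hence $(v,t,y)\mapsto\exp v\,\exp t\;\mathsf s(y)$, with $v\in\mathfrak n$, is a diffeomorphism onto $G$. In these coordinates right Haar measure is $dv\,dt\,dy$, suitably normalized, and $\delta=e^{\tr\ad t}$. Thus
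\[
d\mu=e^{-\frac12\tr\ad t}\,dv\,dt\,dy\,.
\]
The group law consists of $t''=t+t'$, the law of Step 2 in $y$, and
\[
\exp v''=\exp v\;\exp\big(e^{\ad t}\Ad\mathsf s(y)\,v'\big)\,\exp P(t,t')\,.
\]

If $\mathfrak n=0$, these coordinates already give $\Phi$. Otherwise choose linear coordinates $t_j$ on $\mathfrak a$ and put $u_j=\sinh t_j$. The $t_j$ are tempered functions of $u$. So is any function of $t$ whose derivatives grow at most exponentially, such as $e^{\ad t}$ or $\delta^w$. Multiplication in $\exp\mathfrak n$ is polynomial. The group law is therefore tempered in $(v,u,y)$.

Finally, substitute
\[
v=\nu(t)\,e^{\frac12\ad t}\Ad\mathsf h(y)\,v_0\,,\qquad\nu(t)=\Big(\prod_j\cosh t_j\Big)^{1/\dim\mathfrak n}\,.
\]
This substitution and its inverse are tempered, so the law remains tempered. The traces of $\ad t$ on $\g$ and on $\mathfrak n$ coincide, and $\Ad\mathsf h(y)$ has determinant $1$ on $\mathfrak n$. Hence $d\mu=dv_0\,du\,dy$. By~(\ref{half}) and $[\mathfrak a,\mathfrak s]=0$, the resulting chart is
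\[
\Phi(v_0,u,y)=\exp(t/2)\;\mathsf h(y)\,\exp\big(\nu(t)v_0\big)\,\mathsf h(-y)^{-1}\exp(t/2)\,.
\]
Its differential at $0$ is the identification $\mathfrak n\oplus\mathfrak a\oplus\mathfrak s=\g$, and it satisfies $\Phi(-\xi)=\Phi(\xi)^{-1}$. Step 1 completes the proof.\qed

\begin{thebibliography}{99}
\bibitem{CO} C.~Chryssomalakos and E.~Okon, \emph{Star product and invariant integration for Lie type noncommutative spacetimes}, JHEP \textbf{08} (2007) 012.
\bibitem{R90} M.~A.~Rieffel, \emph{Lie group convolution algebras as deformation quantizations of linear Poisson structures}, Amer.\ J.\ Math.\ \textbf{112} (1990) 657.
\bibitem{RQ} M.~A.~Rieffel, \emph{Questions on quantization}, arXiv:quant-ph/9712009.
\bibitem{LR} N.~P.~Landsman and B.~Ramazan, \emph{Quantization of Poisson algebras associated to Lie algebroids}, arXiv:math-ph/0001005.
\bibitem{BA} N.~Ben Amar, \emph{A comparison between Rieffel's and Kontsevich's deformation quantizations for linear Poisson tensors}, Pacific J.\ Math.\ \textbf{229} (2007) 1.
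\bibitem{Li05} H.~Li, \emph{Strict quantizations of almost Poisson manifolds}, Commun.\ Math.\ Phys.\ \textbf{257} (2005) 257.
\bibitem{CT} R.~Clou\^atre and E.~Timko, \emph{Strict quantizations from deformations of operator algebras}, arXiv:2612.06680.
\bibitem{Gutt} S.~Gutt, \emph{An explicit $*$-product on the cotangent bundle of a Lie group}, Lett.\ Math.\ Phys.\ \textbf{7} (1983) 249.
\bibitem{ESW} C.~Esposito, P.~Stapor and S.~Waldmann, \emph{Convergence of the Gutt star product}, J.\ Lie Theory \textbf{27} (2017) 579.
\bibitem{DS} B.~Durhuus and A.~Sitarz, \emph{Star product realizations of $\kappa$-Minkowski space}, arXiv:1104.0206.
\bibitem{PW} T.~Poulain and J.-C.~Wallet, \emph{$\kappa$-Poincar\'e invariant quantum field theories with KMS weight}, arXiv:1801.02715.
\bibitem{MPW} V.~Maris, F.~Po\v{z}ar and J.-C.~Wallet, \emph{Star-products for Lie-algebraic noncommutative Minkowski space-times}, arXiv:2503.07176.
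\bibitem{FM} L.~Freidel and S.~Majid, \emph{Noncommutative harmonic analysis, sampling theory and the Duflo map in 2+1 quantum gravity}, Class.\ Quantum Grav.\ \textbf{25} (2008) 045006.
\bibitem{GOR} C.~Guedes, D.~Oriti and M.~Raasakka, \emph{Quantization maps, algebra representation and non-commutative Fourier transform for Lie groups}, arXiv:1301.7750.
\bibitem{BOP} M.~Beauvillain, B.~Oblak and M.~Petropoulos, \emph{Quantum mechanics on Lie groups: I.\ Noncommutative Fourier transforms}, arXiv:2512.19840.
\bibitem{FS} G.~Felder and B.~Shoikhet, \emph{Deformation quantization with traces}, Lett.\ Math.\ Phys.\ \textbf{53} (2000) 75.
\bibitem{KV} V.~G.~Kupriyanov and P.~Vitale, \emph{Noncommutative $\R^d$ via closed star product}, JHEP \textbf{08} (2015) 024.
\bibitem{CM} R.~Coifman and Y.~Meyer, \emph{Remarques sur l'analyse de Fourier \`a fen\^etre}, C.\ R.\ Acad.\ Sci.\ Paris \textbf{312} (1991) 259.
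\bibitem{BDK} M.~Bownik, K.~Dziedziul and A.~Kamont, \emph{Smooth orthogonal projections on Riemannian manifold}, arXiv:1803.03634.
\bibitem{Vogt} D.~Vogt, \emph{Unitary endomorphisms of power series spaces}, Mathematical Forum \textbf{7} (2013).
\bibitem{Dix} J.~Dixmier, \emph{$C^*$-Algebras}, North-Holland, 1977.
\bibitem{Li03} H.~Li, \emph{Flabby strict deformation quantizations and $K$-groups}, arXiv:math/0303183.
\bibitem{Sch} L.~B.~Schweitzer, \emph{Dense $m$-convex Fr\'echet subalgebras of operator algebra crossed products by Lie groups}, Internat.\ J.\ Math.\ \textbf{4} (1993) 601.
\bibitem{DG} E.~David-Guillou, \emph{Schwartz functions, tempered distributions, and Kernel Theorem on solvable Lie groups}, arXiv:1002.2185.
\bibitem{Ag} S.~Agmon, \emph{Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations}, Princeton University Press, 1982.
\bibitem{Br} G.~E.~Bredon, \emph{Introduction to Compact Transformation Groups}, Academic Press, 1972.
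\bibitem{BG} P.~Bieliavsky and V.~Gayral, \emph{Deformation quantization for actions of K\"ahlerian Lie groups}, arXiv:1109.3419.
\end{thebibliography}

\end{document}
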